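\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof :} }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\bigskip}

\begin{document}
\title{On Finsler Metrics of Revolution with Scalar Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Finsler metrics whose indicatrices are hypersurfaces of revolution. They include all general $(\alpha,\beta)$-metrics and their deformations by arbitrary winds and $1$-forms. We prove that in dimension $n\ge3$, near a non-Randers point, such a metric is of scalar flag curvature if and only if it comes from the product of a space form and a Lorentz--Finsler surface of the opposite constant curvature. This gives the local classification of non-Randers general $(\alpha,\beta)$-metrics of scalar flag curvature, with no assumption on $\alpha$, $\beta$ or the defining function. They are warped products, and their curvature equation reduces to a first order ordinary differential equation. We also obtain a rigidity theorem on closed manifolds.
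\end{abstract}

\section{Introduction}

By the theorems of Schur and Beltrami, a Riemannian metric in dimension $n\ge3$ whose sectional curvature does not depend on the plane is a space form and is locally projectively flat. The corresponding Finsler metrics are those of scalar flag curvature. They contain the regular solutions of Hilbert's Fourth Problem and all metrics of constant flag curvature, and their classification is one of the basic problems of Finsler geometry. It has mostly been studied for metrics built from a Riemannian metric $\alpha$ and a $1$-form $\beta$.

For Randers metrics $F=\alpha+\beta$, Bao--Robles--Shen settled the case of constant flag curvature (\cite{BRS}), and Feng has recently found a local normal form for scalar flag curvature (\cite{Fe}). Shen--Yang proved that a square metric $F=(\alpha+\beta)^2/\alpha$ of scalar flag curvature in dimension $n\ge3$ is locally projectively flat, and expressed it by a space form and a closed conformal $1$-form (\cite{SY}). Some other $(\alpha,\beta)$-metrics are treated in \cite{Ya} \cite{Zh}. These arguments depend on the particular formula for $F$.

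A much larger class consists of the {\it general $(\alpha,\beta)$-metrics}
\be\label{gab}
F=\alpha\,\phi\Big(x,\frac{\beta}{\alpha}\Big).
\ee
Yu--Zhu introduced them with $\phi$ depending on $x$ through $b=\|\beta\|_\alpha$ (\cite{YZ1}). We allow any dependence on $x$. Their flag curvature has been studied mainly under extra hypotheses: that $\alpha$ has constant curvature and $\beta$ is closed and conformal (\cite{YZ2}), that $F$ is spherically symmetric (\cite{HM}), or that $F$ is a warped product (\cite{CSZ} \cite{LMZ}). In this paper we remove all such hypotheses, and we work in a still larger class.

All metrics below are smooth and strongly convex. The {\it light cones} of $F$ on $M\times\mathbb R$ are the sets $\{(y,\dot t):F(x,y)=\dot t\}$. We call $F$ a {\it metric of revolution} if there is a smooth splitting $TM\oplus\mathbb R=W\oplus E$, with $W$ a Euclidean bundle of rank $n-1$, such that the light cones are invariant under $O(W)$. For (\ref{gab}) with $\beta\ne0$, take $W=\ker\beta$ and $E={\rm span}(\beta^\sharp,\pa_t)$. Adding a $1$-form to $F$, or translating its indicatrices by a vector field, changes the light cones by linear maps. So both operations preserve the class.

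A {\it Lorentz--Finsler surface} is a surface $\Sigma$ with a smooth function $h$, defined on a closed sector of angle less than $\pi$ in each cotangent plane (vertex removed), such that
\be\label{LF}
h(\lambda\rho)=\lambda^2h(\rho)\ \ (\lambda>0),\qquad \Delta:=\det(h_{\rho_a\rho_b})<0,
\ee
with $h<0$ inside the sector and $h=0$ on its edges. Its curvature is defined in Section \ref{sec2}.

\begin{thm}\label{th1}
Let $F$ be a metric of revolution on an $n(\ge3)$-dimensional manifold $M$, and suppose that $F(x_0,\cdot)$ is not a Randers norm. Then $F$ is of scalar flag curvature near $x_0$ if and only if a neighborhood of $x_0$ is a product $I\times N$, with coordinate $r$ on the interval $I$, on which the dual indicatrix of $F$ is
\be\label{model}
d\zeta+\Big\{p\,dr+\pi:\ \pi\in T^*N,\ \ \tfrac12|\pi|_\gamma^2+h\big(r,p,-1-\pi(V)\big)=0\Big\}.
\ee
Here $\zeta$ is a function, $(N,\gamma)$ has constant sectional curvature $\kappa$, $V$ is a vector field on $N$ with $L_V\gamma=2c\gamma$ for a constant $c$, and $e^{-2ct}h(r,p,q)$, as a function of the covector $p\,dr+q\,dt$, defines a Lorentz--Finsler surface of constant curvature $-\kappa$.
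\end{thm}

On an open set of Randers points, Feng's normal form applies. So the two results together describe every metric of revolution of scalar flag curvature on an open dense subset of $M$. For (\ref{gab}) the answer is simpler.

\begin{thm}\label{th2}
Let $F$ be a general $(\alpha,\beta)$-metric in dimension $n\ge3$ which is not Randers at $x_0$. Then $F$ is of scalar flag curvature near $x_0$ if and only if, near $x_0$, it is a warped product
\be\label{warp}
F=\max_p\big\{p\,\dot r+j(r,p)\,|v|_\gamma\big\},\qquad (\dot r,v)\in T(I\times N),
\ee
with dual indicatrix $|\pi|_\gamma=j(r,p)$, where $(N,\gamma)$ has constant curvature $\kappa$ and
\be\label{pde}
\D^2\psi+\kappa\psi=0,\qquad \D:=j_r\pa_p-j_p\pa_r,\qquad \psi:=\frac{j_p}{\sqrt{-j_{pp}}}.
\ee
The factors $I$ and $N$ can be taken tangent to $\beta^\sharp$ and to $\ker\beta$. The flag curvature is
\be\label{K}
{\bf K}=\Theta^3(\D^2\Theta+\kappa\Theta),\qquad \Theta:=(j-pj_p)^{-1/2}.
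\ee
\end{thm}

Thus the rotational symmetry of the single tangent spaces integrates to a symmetry of the manifold, as it does in Schur's theorem. In particular, the usual hypothesis on $\alpha$ and $\beta$ loses no metrics.

\begin{cor}\label{cor}
Near a non-Randers point, a general $(\alpha,\beta)$-metric of scalar flag curvature in dimension $n\ge3$ has at least $n(n-1)/2$ independent Killing fields. It can be written there as $\tilde\alpha\tilde\phi(\tilde b^2,\tilde\beta/\tilde\alpha)$, where $\tilde\alpha$ has constant curvature and $\tilde\beta$ is closed and conformal.
\end{cor}

On closed manifolds we have the following rigidity theorem.

\begin{thm}\label{th4}
Let $F$ be a general $(\alpha,\beta)$-metric of scalar flag curvature on a closed manifold of dimension $n\ge3$. If $F$ is nowhere Randers, then it is locally the sum of a Minkowski metric and an exact $1$-form.
\end{thm}

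The main step is a splitting theorem for fields of cones (Theorem \ref{th3} below). To prove it without a formula for $F$, we take two limits along {\it complex} null directions of $W$, adapting Penrose's plane wave limit (\cite{Pe}). In Section \ref{sec4} we deduce Theorems \ref{th1} and \ref{th2} and integrate (\ref{pde}). In Section \ref{sec5} we construct regular solutions from two free functions of one variable, and show that one of them measures the failure of the Beltrami Theorem. Curvature equations for metrics which are already known to be warped products appear in \cite{HM} \cite{CSZ} \cite{LMZ}, and \cite{HM} contains non-projectively flat examples. The new point in Theorem \ref{th2} is that the warped product structure is forced.

\section{Preliminaries}\label{sec2}

A linear system $\ddot J+2\mathcal N\dot J+UJ=0$ can be written as
$$D^2J+RJ=0,\qquad D=\frac{d}{d\tau}+\mathcal N,\qquad R=U-\dot{\mathcal N}-\mathcal N^2 .$$
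The derivative $D$ and the {\it curvature} $R$ do not depend on the frame. A change of the parameter $\tau$ multiplies $R$ by a positive function and adds a multiple of the identity. We call $R$ {\it scalar} if it is a multiple of the identity.

Let $H$ be a $2$-homogeneous Hamiltonian on an open cone in $T^*X$, with invertible fibre Hessian $G$, and put $g=G^{-1}$. In a frame $X_A$ with $[X_A,X_B]=c^C_{AB}X_C$, put $p_A=p(X_A)$ and $y^A=\pa H/\pa p_A$. Derivatives along $X_A$ are taken with the $p_B$ fixed, and brackets of vectors are computed with constant coefficients. The geodesics satisfy
\be\label{ham}
\dot x=y,\qquad \dot p_A=-X_AH+p([y,X_A]).
\ee
For a variation field $J$ we have $\delta y=\dot J+[y,J]=G\,\delta p+KJ$, where $K^A_B=X_By^A$. Eliminating $\delta p$ from the linearization of (\ref{ham}) gives $g\ddot J+2\Gamma\dot J+\mathcal UJ=0$, where
\be\label{Gam}
\begin{split}
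2\Gamma(U,V)={}&\dot g(U,V)-g(U,KV)+g(V,KU)\\
&+g(U,[y,V])-g(V,[y,U])+p([U,V]).
\end{split}
\ee
So $D$ preserves $g$. For vectors with constant components, $g(U,DV)=\Gamma(U,V)$ and
\be\label{R}
R(U,V):=g(U,RV)=\mathcal U(U,V)-\dot\Gamma(U,V)+g(DU,DV).
\ee
This is the Riemann curvature of $H$. It is symmetric, and $Dy=Ry=0$. We say that $H$ is {\it Weyl-flat} if $R(\cdot,\cdot)$ is proportional to $g$ on $y^\perp=\ker p$ whenever $H(p)=0$.

The next lemma is known; see \cite[Corollary 7.5]{IJM}, and \cite{Ma} for the curvature of cone fields. For Randers metrics this point of view is used in \cite{GHWW} \cite{Fe}. We write $F^*$ for the dual norm.

\begin{lem}\label{lem21}
Let $H=0$ define an open dense part of the dual light cones $F^*+p_t=0$ on $X=M\times\mathbb R$. Then $F$ is of scalar flag curvature if and only if $H$ is Weyl-flat.
\end{lem}

\pf The unparametrized null geodesics and the bundle $y^\perp/y$ depend only on the cones. The solutions of the Jacobi equation on $y^\perp/y$ come from the variations through null geodesics with $p(J)=0$. Hence whether its curvature is scalar depends only on the cones. For $H=\frac12(F^{*2}-p_t^2)$ it is the normal Jacobi equation of $F$. \qed

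\begin{lem}\label{lem22}
The dual light cones of a metric of revolution are given by $H=0$, where
\be\label{H}
H=\tfrac12|\pi|^2+h(x,\rho),\qquad \pi\in W^*,\ \ \rho\in E^*,
\ee
and $h$ has on each $E^*_x$ the properties required of a Lorentz--Finsler surface. If $h(x,\cdot)$ is quadratic, then $F$ is Randers at $x$.
\end{lem}

\pf Average $F^*+p_t$ over $O(W)$. We get an invariant convex defining function $\Psi$ of the cone, smooth near it, whose Hessian is positive on the non-radial tangent vectors. By Whitney's theorem on even functions, $\Psi$ is a smooth function of $x$, $|\pi|^2/2$ and $\rho$. Its derivative in $|\pi|^2/2$ equals its Hessian on a unit covector of $W^*$ orthogonal to $\pi$, so it is positive. The implicit function theorem gives (\ref{H}) over the projection of the cone to $E^*$. This projection is the intersection of $E^*$ with the solid cone, hence a sector of angle less than $\pi$.

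Inside the sector, $h_{\rho\rho}$ is negative on $\rho$ and positive on $\ker h_\rho$. On the edges, $\rho$ is null for $h_{\rho\rho}$ while $h_{\rho\rho}\rho=h_\rho\ne0$. So $\Delta<0$ everywhere. If $h$ is quadratic, the indicatrix is an ellipsoid. \qed

For (\ref{H}) we write $y=w+e$, where $w=\pi^\sharp\in W$ and $e=h_\rho\in E$. In a frame $E_1,E_2$ of $E$, the vector $\ell_0=\rho_1E_2-\rho_2E_1$ spans $e^\perp\subset E$. Homogeneity gives
\be\label{id}
g(\ell_0,\cdot)=\frac{\det(e,\cdot)}{\Delta},\qquad g(\ell_0,\ell_0)=\frac{2h}{\Delta},\qquad h_{\rho\rho\rho}=C\det(\rho,\cdot)^3
\ee
for a function $C(x,\rho)$. So $h$ is quadratic if and only if $C\equiv0$. On a Lorentz--Finsler surface the unit normal $f$ to $e$ is parallel, and the curvature $K^\Sigma$ is defined by $R(f,f)=2hK^\Sigma$.

In the last lemma of this section, the functions of $\tau$ may be formal power series with complex coefficients.

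\begin{lem}\label{lem23}
Let $Q_\epsilon(\tau,J,P)$ be a family of quadratic Hamiltonians in $d\ge2$ degrees of freedom, nondegenerate in $P$, whose equations for $J$ have scalar curvature. Suppose that $\pa_\epsilon Q_\epsilon|_{\epsilon=0}=\frac12c(\tau)\Lambda^2$, where $\Lambda$ is a linear first integral of $Q_0$. Put $\ell=\pa\Lambda/\pa P$. If $g(\ell,\ell)\ne0$ and $\ell\wedge D\ell\ne0$ at $\tau=0$, then $c=0$.
\end{lem}

\pf Use a parallel orthonormal frame of $Q_0$ and the momentum $DJ$. This is a canonical change of variables which turns $Q_0$ into $\frac12|P|^2+\frac12\lambda|J|^2$. Then $\Lambda=\la P,\ell\ra-\la J,m\ra$, where $m=\dot\ell$ and $\dot m=-\lambda\ell$. Modulo $\epsilon^2$, the equations are $\dot J=P+\epsilon c\Lambda\ell$ and $\dot P=-\lambda J+\epsilon c\Lambda m$, that is,
$$\ddot J+\lambda J=\epsilon\big(\la\dot J,\ell\ra-\la J,m\ra\big)(\dot c\,\ell+2c\,m).$$
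Therefore
$$\pa_\epsilon R=\big(\tfrac12\ddot c-\lambda c\big)\ell\otimes\ell+\tfrac32\dot c\,(\ell\otimes m+m\otimes\ell)+3c\,m\otimes m$$
is scalar. If $d\ge3$, it vanishes because its rank is at most two, and so $c=0$. If $d=2$, the identity is a multiple of
$|m|^2\ell\otimes\ell-\la\ell,m\ra(\ell\otimes m+m\otimes\ell)+|\ell|^2m\otimes m$. Hence
$$\dot c\,|\ell|^2=-2c\la\ell,m\ra,\qquad \big(\tfrac12\ddot c-\lambda c\big)|\ell|^2=3c|m|^2 .$$
The first equation says that $c|\ell|^2$ is constant. The second then becomes $c\big(|\ell|^2|m|^2-\la\ell,m\ra^2\big)=0$. The Gram determinant of the basis $\ell,m$ is invertible, so $c=0$. \qed

\section{Scalar Flag Curvature}\label{sec3}

In this section the cones need not be invariant under any vector field.

\begin{thm}\label{th3}
Let $TX=W\oplus E$ with ${\rm rank}\,W=k\ge2$ and ${\rm rank}\,E=2$. Let $H$ be as in Lemma \ref{lem22}, and suppose that $h(x,\cdot)$ is not quadratic for any $x$. Then $H$ is Weyl-flat if and only if locally $X=N\times\Sigma$, with $W=TN$ and $E=T\Sigma$, and $H$ is a positive function on $X$ times the sum of the Hamiltonians of a Riemannian metric of constant curvature $\kappa$ on $N$ and of a Lorentz--Finsler surface $\Sigma$ of constant curvature $-\kappa$.
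\end{thm}

\pf For a product, $y^\perp/y=w^\perp\oplus e^\perp$ and $|w|^2=-2h$. The curvature is $R^N(\cdot,w)w$ on the first summand and $-|w|^2K^\Sigma$ on the second. So a product is Weyl-flat exactly when every sectional curvature of $N$ equals every value of $-K^\Sigma$. It remains to show that a Weyl-flat $H$ is conformal to a product.

Let $\gamma=\la\ ,\ \ra$ be the metric of $W$, extended by zero on $E$ and then complex bilinearly. For $u,v\in W$ put
$$\sigma_a(u,v)=\tfrac12(L_{E_a}\gamma)(u,v),\qquad \Phi(u,v)=[u,v]_E .$$

Fix $o\in X$ and an orthonormal basis of $W_o$. Extend $\gamma$ to a Riemannian metric with $W\perp E$, and project its Levi-Civita connection to $W$. The autoparallel curves of this connection which start at $o$ tangent to $W$ fill a $k$-disc. Translate the basis along them, and extend it to an orthonormal frame $X_i$ of $W$. For constant $u$, the field $X_u=u^iX_i$ satisfies $\la[X_u,X_i],X_u\ra=0$ on its integral curve through $o$. So
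\be\label{gauge}
(X_u)^l\la[X_u,X_i],X_u\ra(o)=0\qquad (l\ge0).
\ee
These identities are polynomial in $u$, so they hold for complex $u$. Choose $E_1,E_2$ so that $[X_i,E_a]_E=0$ at $o$ and $\rho_1>0$ on the sector at $o$.

Put $X_\pm=(X_1\pm\sqrt{-1}X_2)/\sqrt2$. We use the indices $b,c$ for the $k$ vectors $X_3,\dots,X_k,E_1,E_2$. Then
$$H=\pi_+\pi_-+\tfrac12\sum_{i\ge3}\pi_i^2+h,\qquad c^-_{AB}=\la[X_A,X_B],X_+\ra,\qquad c^-_{+a}=\sigma_a(X_+,X_+).$$
Weyl-flatness says that
\be\label{W}
R(U,U)g(V,V)=R(V,V)g(U,U)
\ee
whenever $H(p)=0$ and $U,V$ are contractions of $p$ with bivectors. Both sides are polynomials in $\pi$, and a real sphere of positive dimension is Zariski dense in its complex quadric. So (\ref{W}) holds for complex $\pi$ with $H=0$, as long as $\rho$ is real and inside the sector. We use it with $\pi_-=1$ and with $\pi_+$ determined by $H=0$. It is then a universal polynomial identity in $\rho$, the $\pi_i$ $(i\ge3)$, $1/\Delta$, and the derivatives of $h$ and $c^C_{AB}$.

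Now pass to Taylor series at $o$. Choose formal complex coordinates $(\tau,x^b,x^-)$ such that $X_+=\pa_\tau$ and the coordinate frame equals $X_A$ at $o$. Give the three kinds of coordinates weights $d_+,d_0,d_-$ with $d_++d_-=2d_0$, and let $\delta_\epsilon$ multiply a coordinate of weight $d$ by $\epsilon^d$. In the frame $\epsilon^{d_A}X_A$, the Hamiltonian $\epsilon^{2d_0}H$ has the same expression as $H$ has in the frame $X_A$. So (\ref{W}) holds for the frame $\epsilon^{d_A}\delta_\epsilon^*X_A$ and the function $\delta_\epsilon^*h$. In this frame, a term $x^I\pa_C$ of $X_A$ carries the factor $\epsilon^{d_A+d(I)-d_C}$, where $d(I)$ is the weight of the monomial $x^I$.

\begin{lem}\label{lem32}
Suppose that as $\epsilon\to0$ these data converge coefficientwise to $\hat h(\tau,\rho)$ and
$$\hat X_+=\pa_\tau,\qquad \hat X_b=B_b^c(\tau)\pa_c+a_b(\tau,x^c)\pa_-,\qquad \hat X_-=\pa_- .$$
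Define $(\pi_i,\rho)=(p_b)$ by $p_b=B_b^cP_c+a_b$, and put
$$\mathcal H(\tau,x^b,P_b)=\tfrac12\sum_{i\ge3}\pi_i^2+\hat h(\tau,\rho).$$
Then $\mathcal H$ has scalar curvature along every formal trajectory which starts at $x^b=0$, $\pi_i=0$ and a real $\rho$ inside the sector. Its derivative $D$ is given by (\ref{Gam}) for the limit data, modulo $\hat X_-$.
\end{lem}

\pf The identity (\ref{W}) passes to the limit Hamiltonian. In canonical coordinates this Hamiltonian is $P_\tau P_-$ plus a function of $(\tau,x^b,P_b,P_-)$ which equals $\mathcal H$ at $P_-=1$. So $P_-$ is conserved, and for $P_-=1$ the coordinate $\tau$ is the time. The Jacobi system is block triangular: $\ddot J^\tau=0$, and $J^-$ does not occur in the equations for the $J^b$. Its middle block is the Jacobi system of $\mathcal H$. Hence $D$ and $R$ induce the derivative and the curvature of $\mathcal H$ on $\ker d\tau/\pa_-$. The vector $\pa_-$ is $g$-orthogonal to $\ker d\tau$, and the vectors $\hat X_b-p_b\hat X_-\in\ker p$ give a basis of this quotient. So (\ref{W}) says that the induced curvature is scalar. \qed

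\begin{lem}\label{lem33}
Each $\sigma_a$ is a multiple of $\gamma$.
\end{lem}

\pf Take the weights $(d_+,d_0,d_-)=(1,2,3)$. The limit exists, with $\hat h=h(o,\cdot)$ and $\hat X_b=\pa_b+\tau c^-_{+b}(o)\pa_-$. Let $S$ be the complex covector with components $\sigma_a(X_+,X_+)$ at $o$. Then $\dot\rho=S$, and the $E$-part of the Jacobi equation is $(g\dot J)\dot{}=0$. Its curvature satisfies $gR=-\frac12\ddot g+\frac14\dot gG\dot g$.

By homogeneity $\dot ge=0$, and so $\ddot ge=-\dot gGS$. Therefore
$$Re=-\tfrac12\dot GS=-\tfrac12C\det(\rho,S)^2\,\ell_0 .$$
By Lemma \ref{lem32} this is a multiple of $e$, hence zero. Since $C\ne0$ on an open set of directions, $S=0$. The point $o$ and the orthonormal pair $X_1,X_2$ are arbitrary, so the trace-free part of $\sigma_a$ vanishes. \qed

\begin{lem}\label{lem34}
The distribution $E$ is integrable, and $X_ih(o,\cdot)$ is a constant multiple of $h(o,\cdot)$. If $k\ge3$, then $\Phi=0$.
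\end{lem}

\pf Take the weights $(0,1,2)$. By Lemma \ref{lem33},
\be\label{sh}
c^-_{+a}=0,\qquad c^i_{+a}+c^-_{ia}=0\quad(i\ge3)
\ee
identically. Together with (\ref{gauge}), this shows that $c^-_{+b}$ and $c^-_{+-}$ vanish on the $\tau$-axis. From $\pa_\tau(X_Ax^-)=c^C_{+A}X_Cx^-$ we get $X_bx^-=0$ and $X_-x^-=1$ on that axis. Hence the limit in Lemma \ref{lem32} exists, $\hat h$ is the restriction of $h$ to the axis, and $a_b$ is linear in the $x^c$. So $\pi_i$ and $\rho$ are linear functions of $(x^b,P_b)$.

Let $\varpi=\la[E_1,E_2],X_+\ra$, restricted to the axis. By (\ref{ham}) and (\ref{sh}), in the limit $\rho$ obeys the closed system
\be\label{rho}
\dot\rho_a=\rho([X_+,E_a]_E)+\varpi\det(e,E_a).
\ee
The right side is homogeneous of degree one in $\rho$. Thus $\rho$ and each variation $\delta\rho$ solve the same linear $2\times2$ system. By Liouville's formula there is a series $\Omega(\tau)$ with $\Omega(0)=1$ such that $\Lambda=\Omega\det(\rho,\delta\rho)$ is a first integral of the Jacobi system. The corresponding Jacobi field is $\ell=\Omega\ell_0$.

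The Jacobi system has the Hamiltonian $Q=\frac12\sum(\delta\pi_i)^2+\frac12\hat h_{\rho\rho}(\delta\rho,\delta\rho)$. Move the initial value of $\rho$ in a real direction with $\Lambda=1$. By (\ref{id}), the derivative of $Q$ is $\frac12c\Lambda^2$, where $c=\Omega^{-3}C(\tau,\rho(\tau))$. Lemmas \ref{lem32} and \ref{lem23} give
\be\label{alt}
\ell\wedge D\ell\ne0\ \text{ at }\tau=0\quad\Longrightarrow\quad C(\tau,\rho(\tau))=0 .
\ee

We compute $D\ell$ at $\tau=0$. For $U,V\in E$ and $i\ge3$, (\ref{Gam}) and (\ref{sh}) yield
\be\label{Gl}
2\Gamma(U,V)=\dot g(U,V)+\varpi\det(U,V),\qquad 2\Gamma(X_i,V)=-g(V,\Phi(X_+,X_i)).
\ee
Put $\tilde h=X_+h(o,\cdot)$. Restrict to the line $\rho=(1,s)$, $s_-\le s\le s_+$, and write a prime for $d/ds$. We have $\det(e,\ell)=2h$. By (\ref{rho}), $\rho(\dot\ell)=-\dot\rho(\ell)=-2\varpi h$. Also $\dot G\rho=\tilde h_\rho$, so (\ref{id}) gives $\dot g(e,\ell)=-2(h\tilde h'-h'\tilde h)/\Delta$. Hence
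$$g(e,D\ell)=\rho(\dot\ell)+\Gamma(e,\ell)=-Z/\Delta,\qquad Z:=h\tilde h'-h'\tilde h+\varpi h\Delta .$$

Suppose that $Z\not\equiv0$. Since $g(e,\ell)=0$, (\ref{alt}) applies on the open set $\{Z\ne0\}$. Its constant term gives $h'''=0$ there, and then its linear term gives $\tilde h'''=0$. So on a component of this set, $h$ and $\tilde h$ are quadratic polynomials and $Z$ is a nonzero polynomial. Take the largest interval containing this component on which $h$ and $\tilde h$ equal these polynomials. At an endpoint in $(s_-,s_+)$, the function $Z$ would vanish to at most finite order, and so would be nonzero on a punctured neighborhood. Then $h$ and $\tilde h$ would be polynomials beyond the endpoint, and the same ones by smoothness. Thus $h$ is quadratic on the whole interval, a contradiction.

So $Z\equiv0$. At $s_+$ we have $h=0$ and $h'\ne0$, which gives $\tilde h(s_+)=0$. Then $\tilde h/h$ is smooth up to $s_+$, and $h\,(\tilde h/h)'=-\varpi\Delta$. Evaluating at $s_+$ we get $\varpi=0$, and so $\tilde h/h$ is constant. Taking real and imaginary parts proves the first two assertions.

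Finally, where $C(o,\rho)\ne0$, (\ref{alt}) shows that $D\ell$ is parallel to $\ell$. By (\ref{Gl}) and (\ref{id}), $\det(e,\Phi(X_+,X_i))=0$ for an open set of directions $e$. So $\Phi(X_1,X_i)=0$ for $i\ge3$. The basis of $W_o$ is arbitrary, hence $\Phi=0$ if $k\ge3$. \qed

We return to real variables. Locally the leaves of $E$ are the fibres of a submersion $X\to N$. By Lemma \ref{lem33} we may multiply $H$ by a positive function so that $\gamma$ is pulled back from $N$. By Lemma \ref{lem34}, the lift to $W$ of a vector field $u$ on $N$ acts conformally on the fibres:
$$L_uh=\nu(u)h$$
for a section $\nu$ of $W^*$. Multiplying $H$ by a function on $N$, we can make $\nu$ vanish at any one point without changing $h$ on the fibre through it.

Take a null geodesic with $w\ne0$, and project it to $N$. Transport the fibres horizontally along this curve, and then along its normal geodesics. We get a trivialization $X=N\times\Sigma$ in which the horizontal lift $u+\mathcal A(u)$ has $\mathcal A=0$ over the curve. In coordinates $z$ on $\Sigma$, (\ref{ham}) reads
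\be\label{geo}
\nabla_\tau w=-h\nu+\rho(\Phi(w,\cdot)),\qquad \dot z=e+\mathcal A(w),\qquad \dot\rho=-\pa_z\big(h+\rho(\mathcal A(w))\big).
\ee
Over the curve, $\pa_u\mathcal A(w)=-\Phi(w,u)$ and $\pa_uh=\nu(u)h$. For a variation $(u,f)\in W\oplus E$ with $\eta=\delta\rho$, the last two equations become
$$\dot f=G\eta+Kf+\mathcal B_\rho,\qquad \dot\eta=-h_{zz}f-K^T\eta-\mathcal B_z,\qquad \mathcal B:=\nu(u)h-\rho(\Phi(w,u)).$$
Now let $u,u'\in W$ be parallel in $N$, and let $f,f'\in E$ have constant components. Put $\eta=-g\mathcal B_\rho=g\Phi(w,u)-\nu(u)\rho$. By (\ref{Gam}),
\be\label{Gb}
\begin{gathered}
2\Gamma(f,u)=-2\Gamma(u,f)=\eta(f),\qquad 2\Gamma(u',u)=\rho(\Phi(u',u)),\\
2\Gamma(f',f)=\dot g(f',f)-g(f',Kf)+g(f,Kf').
\end{gathered}
\ee
Then (\ref{R}) gives
\be\label{mix}
R(f,u)=\tfrac12\dot\eta(f)+\eta(Kf)+\pa_f\mathcal B+g(Df,Du).
\ee
We evaluate at a point where $\nu=0$, for unit vectors $u\perp w$ and $f\perp e$. Weyl-flatness requires $R(f,u)=0$ and $R(u,u)=R(f,f)$.

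\begin{lem}\label{lem35}
$\Phi=0$ also when $k=2$.
\end{lem}

\pf Write $\Phi=\omega\otimes\xi$, where $\omega$ is the area form of $N$, and suppose that $\xi\ne0$ near some point. Brackets of conformal fields are conformal, so $L_\xi h=\mu h$ for a function $\mu$. On the fibre through the point choose coordinates with $\xi=\pa_{z^1}$. Then $K\xi=\mu e$.

Choose $u$ with $\omega(w,u)=|w|$, and put $\psi_0=g(\xi,f)$. By (\ref{geo}), $\nabla_\tau w$ is parallel to $u$, so $\omega(w,u)$ has derivative zero at the point. By (\ref{Gb}),
$$(Du)_E=\tfrac12|w|\xi,\qquad (Du)_W=\tfrac12\rho(\xi)\frac{w}{|w|},\qquad (Df)_W=-\tfrac12|w|\psi_0\,u .$$
Substituting in (\ref{mix}) we obtain
\begin{align*}
R(f,u)&=|w|\big[\tfrac12\dot g(\xi,f)+g(\xi,Kf)+\tfrac12\Gamma(\xi,f)\big]+\tfrac12|w|g(L_w\xi,f)+h\,\pa_f\nu(u)\\
&=\tfrac32|w|\,\Gamma(f,\xi)+\tfrac12|w|g(L_w\xi,f)+h\,\pa_f\nu(u).
\end{align*}
The last two terms change sign under $(w,u)\mapsto(-w,-u)$. Since $\nu=0$, the quantity $\Gamma(f,\xi)$ agrees with that of the fibre $(\Sigma,h)$, and it does not change. Hence $\Gamma(f,\xi)=0$. This holds at every nearby point of the fibre. So {\it the normal component $\psi_0$ of $\xi$ is constant along the geodesics of the fibre.}

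\medskip
{\bf Case I:} $\mu$ is constant on the fibre near the point. Then $\xi$ is a Jacobi field along the geodesics of the fibre, so $K^\Sigma\psi_0=0$ and $K^\Sigma=0$. Let $\equiv$ denote equality modulo terms which are odd in $(w,u)$, and modulo multiples of $|w|^2=-2h$ with coefficients independent of $\rho$. The first equation of (\ref{geo}) gives
$$\mathcal U(u,u)=K^N|w|^2+h(\nabla_u\nu)(u)-|w|^2g(\xi,\xi)-|w|\rho(L_u\xi),$$
where $K^N$ is the Gauss curvature of $N$. Since $g(\xi,\xi)=\psi_0^2-\rho(\xi)^2/|w|^2$, we have $g(Du,Du)=\frac14|w|^2\psi_0^2$. Thus
$$R(u,u)\equiv-|w|^2g(\xi,\xi)+\tfrac14|w|^2\psi_0^2 .$$
On the other hand, $R(f,f)$ is $|(Df)_W|^2$ plus the curvature of the time-dependent Hamiltonian obtained by restricting $h$ over the curve. This Hamiltonian is $e^{U(\tau,z)}$ times that of the fibre, with $U(0,z)=0$ and $U_\tau=\nu(w)$. The terms in $U_{\tau z}$ are odd, and $U_{\tau\tau}$ contributes $\frac12(\nabla_w\nu)(w)$ through $-\frac12\ddot g$. So
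$$R(f,f)\equiv2hK^\Sigma+\tfrac14|w|^2\psi_0^2=\tfrac14|w|^2\psi_0^2 .$$
It follows that $g(\xi,\xi)$ is independent of $\rho$. By (\ref{id}), $C\det(\rho,g\xi)^2=0$. The determinant vanishes only where $e$ is parallel to $\xi$. So $h$ is quadratic, a contradiction.

\medskip
{\bf Case II:} $d\mu\ne0$ at some nearby point of the fibre. The function $P=2h\psi_0^2=(e^2)^2/\Delta$ is a first integral on the fibre, where $e=e^1\pa_{z^1}+e^2\pa_{z^2}$. It is unchanged when $h$ is multiplied by a function of $z$, so it is independent of $z^1$. Differentiating $\{h,P\}=0$ in $z^1$ gives $\{\mu,P\}=0$. So at our point $P$ is constant in the direction $d\mu$. As $P$ is smooth, $2$-homogeneous, nonpositive and not identically zero, $P=-\rho(Y)^2$ for a vector $Y\ne0$.

Parametrize the lines $\rho(Y)=\pm1$ by $s$ so that $\det(\rho,\rho_s)=1$. Then $\det(e,e_s)=\Delta$, and
$$\frac{d}{ds}\Big(\frac{e^1}{e^2}\Big)=-\frac{\Delta}{(e^2)^2}=1 .$$
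So the local diffeomorphism $[\rho]\mapsto[e]$ has zero Schwarzian derivative on a dense set, and hence it is projective. Take linear coordinates $\rho_1,\rho_2$ whose positive axes are the edges of the sector. Since $\rho(e)=0$ on the edges, $e$ is proportional to $(b_1\rho_2,b_2\rho_1)$ with constant $b_1,b_2$. Euler's identity now gives $h={\rm const}\cdot\rho_1^{\,l}\rho_2^{\,2-l}$ for a constant $l$. The zeros of $h$ on the edges are simple, so $l=1$. Again $h$ is quadratic, a contradiction. \qed

Now $W$ is integrable. So locally $X=N\times\Sigma$ and $h=e^Uh_0(z,\rho)$, with $\nu=d_NU$. Formula (\ref{mix}) reduces to $R(f,u)=h\,\pa_f\nu(u)$. Here $u$ is an arbitrary unit vector, and the vectors $f$ span $E$ as $\rho$ varies. So the mixed derivatives of $U$ vanish, and $U=U_1+U_2$ with $U_1$ a function on $N$ and $U_2$ a function on $\Sigma$. Then $e^{-U_1}H$ is a product. This completes the proof of Theorem \ref{th3}. \qed

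\section{Local structures}\label{sec4}

\noindent{\it Proof of Theorem \ref{th1} :} Let $F$ be of scalar flag curvature. By Lemma \ref{lem22}, $h$ is not quadratic at $x_0$, nor at nearby points. By Lemma \ref{lem21} and Theorem \ref{th3}, a neighborhood of $(x_0,0)$ is a product $N\times\Sigma$.

The field $\pa_t$ preserves $W$ and $E$. So it is the sum of a field $V$ on $N$ and a field $T$ on $\Sigma$. It preserves the product Hamiltonian up to a factor. This factor is a function on $N$ and also a function on $\Sigma$, hence a constant. So $V$ and $T$ are homothetic with the same constant $c$. We have $T\ne0$, because $p_t\ne0$ at the covectors of the cone with $\pi=0$.

Choose coordinates $(r,\bar t)$ on $\Sigma$ with $T=\pa_{\bar t}$. The Hamiltonian of $\Sigma$ is then $e^{-2c\bar t}h(r,p,q)$. Since $\pa_t\bar t=1$, we have $\bar t=t-\zeta$ for a function $\zeta$ on $M$. The slice $\bar t=0$ identifies a neighborhood of $x_0$ with $I\times N$. The dual indicatrix of $F$ consists of the restrictions to $TM$ of the null covectors with $p_t=q+\pi(V)=-1$. This is (\ref{model}).

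Conversely, if (\ref{model}) holds, the flow of $V+T$ identifies the cones of $F$ with those of $N\times\Sigma$. So $F$ is of scalar flag curvature by Theorem \ref{th3} and Lemma \ref{lem21}. \qed

\noindent{\it Proof of Theorem \ref{th2} :} Since $F$ is not Riemannian at $x_0$, we have $\beta\ne0$ there. In the preceding proof we now have $\pa_t\in E$, so $V=0$ and $c=0$. Also $t$ is constant along $W=\ker\beta$, so we may take $\bar t=t$ and $\zeta=0$. This gives (\ref{warp}), with $h(r,p,-1)=-j^2/2$.

It remains to express the condition $K^\Sigma=-\kappa$. Along the geodesics of $\Sigma$ with $q=-1$, the function $j$ is constant and $d/d\tau=j\D$. Moreover $\Delta=2hh_{pp}-h_p^2=j^3j_{pp}$. By (\ref{id}), the normal component of the Killing field $\pa_t$ is $\pm j^{-3/2}\psi$. So the Jacobi equation gives $\D^2\psi=K^\Sigma\psi$. As $\psi\ne0$ on a dense set, $K^\Sigma=-\kappa$ is equivalent to (\ref{pde}).

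A unit speed geodesic of $F$ with $v\ne0$ projects to a geodesic of $N$, with arclength $\theta$. From $\dot r=-j_p\dot\theta$ and $p\dot r+j\dot\theta=1$ we get $\dot\theta=\Theta^2$, and $d/d\theta=\D$. Let $u$ be a parallel unit normal field along the projection. Its squared length in the fundamental tensor of $F$ is $j\Theta^{-2}$. The isometries of $N$ which fix the projection show that $Du$ is parallel to $u$. The Killing fields of $N$ give the Jacobi fields $\chi(\theta)u$ with $\chi''+\kappa\chi=0$. Hence $(\Theta^2\D)^2(\chi/\Theta)+{\bf K}\chi/\Theta=0$, which is (\ref{K}). \qed

\noindent{\it Proof of Corollary \ref{cor} :} The Killing fields of $N$ preserve (\ref{warp}). Scale $\gamma$ so that $\kappa=1$, $0$ or $-1$, and translate $r$ so that $r>0$. Put $\tilde b=\sinh r$, $e^r$ or $\cosh r$ accordingly. Then $\tilde\alpha^2=dr^2+\tilde b^2\gamma$ has curvature $-1$, and $\tilde\beta=\tilde b\,dr$ is closed and conformal. Its length $\tilde b$ determines $r$, so (\ref{warp}) has the stated form. \qed

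We now integrate (\ref{pde}). Compare the normal form in \cite{BHM} for Finsler surfaces of constant curvature with a Killing field. On each of the two regions $j_p>0$ and $j_p<0$ we can write $p=p(r,j)$. Define $\theta(r,j)$ locally, up to a function of $j$, by $\theta_r=-p_j$.

\begin{thm}\label{th41}
Equation (\ref{pde}) holds if and only if, locally on each region, the functions $\theta(r,\cdot)$ solve one and the same equation
\be\label{ode}
\frac{d\theta}{dj}=\frac{\chi_1(j,\theta)}{\chi_2(j,\theta)},
\ee
where for each $j$ the functions $\chi_1,\chi_2$ are independent solutions of $\chi_{\theta\theta}+\kappa\chi=0$.
\end{thm}

\pf In the coordinates $(j,\theta)$ we have $\D=\pa_\theta$. Moreover
\be\label{key}
\D(\theta_j)=\frac{\theta_{rj}}{\theta_r}=\frac{p_{jj}}{p_j}=-\frac{j_{pp}}{j_p^2}=\frac1{\psi^2}.
\ee
If (\ref{pde}) holds, then by (\ref{key}) $\psi\theta_j$ is a second solution of the same equation, and we get (\ref{ode}). Conversely, (\ref{ode}) and (\ref{key}) show that $\psi/\chi_2$ depends only on $j$. \qed

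So every metric in Theorem \ref{th2} arises by choosing an equation (\ref{ode}), labelling its solutions by $r$, and putting $p=-\int\theta_r\,dj$. For $\kappa=1$, a translation of $\theta$ by a function of $j$ and a substitution $j=J(s)$ bring (\ref{ode}) to the form
\be\label{ode1}
\frac{d\theta}{ds}=a(s)-\frac{\cot\theta}{s}.
\ee

\section{Examples and projective flatness}\label{sec5}

We show that (\ref{ode1}) produces regular metrics. Let $A$ be a smooth function on $\mathbb R$, and let $J$ be a smooth odd function with $J'(0)=1$. For small $r$, define $\varrho(r,\theta)$ by
\be\label{vr}
\varrho_\theta=-\frac{A\varrho^4\cos\theta\sin^2\theta}{1-A\varrho^3\cos^2\theta\sin\theta},\qquad \varrho(r,0)=r,\qquad A=A(\varrho^2\cos^2\theta).
\ee

\begin{thm}\label{th51}
For small $r_0>0$, the curves
\be\label{ex}
j=J(\varrho\cos\theta),\qquad p=\int_0^\theta\pa_r\big[J(\varrho\cos\theta)\big]\,d\theta,\qquad |\theta|\le\frac\pi2,
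\ee
define by (\ref{warp}) a smooth, strongly convex metric of scalar flag curvature on $(0,r_0)\times S^{n-1}$. It is locally projectively flat if and only if $A$ vanishes on the range of $\varrho^2\cos^2\theta$.
\end{thm}

\pf By (\ref{vr}), $\varrho=r+O(r^4)$, and $\varrho$ is even about $\theta=\pm\pi/2$. So $j$ is odd and $p$ is even about these values. The curve $(p,j/r)$ and its mirror image therefore form a smooth closed curve, which tends smoothly to the unit circle as $r\to0$. This gives the regularity.

Put $s=\varrho\cos\theta$. Then (\ref{vr}) is equivalent to (\ref{ode1}) with $a=s^2A(s^2)$. By (\ref{ex}) we have $p_j=-\theta_r$. So $F$ is of scalar flag curvature by Theorem \ref{th41}, and $\psi^2=sJ'(s)\sin^2\theta$.

If $A=0$, then $r\cos\theta$ is constant along the geodesics. These are straight lines in polar coordinates.

Conversely, let $F$ be locally projectively flat. The geodesics over a great circle are then those of a linear connection. So $\D^2r$ is a polynomial of degree at most three in $\D r$, with coefficients depending on $r$. It is even, by the reflections of the circle. A change of variable $\bar r=\bar r(r)$ removes the quadratic term, and then $\D^2\bar r$ depends only on $r$. The energy integral of this equation is locally a function of $j$. So $(\D\bar r)^2$ is the sum of a function of $r$ and a function of $j$.

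Since $\theta_r=\bar r'/\D\bar r$, (\ref{key}) shows that $\D\bar r/\psi$ depends only on $j$. Thus $\bar r=c_1(j)\cos\theta+c_2(j)$. Here $c_2=\bar r+\D^2\bar r$ also depends only on $r$, so it is constant. Then $\theta_j=(c_1'/c_1)\cot\theta$, and comparison with (\ref{ode1}) gives $a=0$. \qed

\section{Proof of Theorem \ref{th4}}

We may assume that $M$ is connected. The form $\beta$ has no zeros. Let $\xi$ be the positive multiple of $\beta^\sharp$ with $F(\xi)=1$, and in each chart of Theorem \ref{th2} choose $r$ so that $\xi=\pa_r$. Let $j_*(r)=j(r,p_*(r))$ be the maximum of $j(r,\cdot)$. Then $F=j_*|v|_\gamma$ on $\ker\beta$. So two charts differ by a translation of $r$ and a constant rescaling of $\gamma$ and $j$. In particular, the sign of $\kappa$, the function $j_*'/j_*$ and the measure $j_*^{n-1}dr\,dV_\gamma$ are globally defined.

\medskip
{\bf Case I:} Assume $\kappa\ne0$. With the normalization $|\kappa|=1$, $j_*$ is a function on $M$. At a critical point of $j_*$, the point $(r,p_*)$ is a zero of $\D$ and of $\psi$, and $d\psi\ne0$ there. Linearizing (\ref{pde}) gives
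$$\kappa=j_{rr}j_{pp}-j_{rp}^2=j_{pp}\,j_*'' .$$
A maximum of $j_*$ gives $\kappa\ge0$, and a minimum gives $\kappa\le0$. So this case does not occur.

\medskip
{\bf Case II:} Assume $\kappa=0$. Continue $j(r,p)$ to all $r\in\mathbb R$ along an integral curve of $\xi$. The flow of $\xi$ permutes the leaves of $\ker\beta$, and $j_*'/j_*$ is bounded and constant on each leaf. So the image at time $r$ of a small fixed box has measure at least a constant times $j_*(r)^{n-1}$. Since $M$ has finite measure, $j_*$ is bounded on $\mathbb R$.

Put $h=-j^2/2$. The functions $\psi^2/j=-h_p^2/\Delta$ and $(j^2+ph_p)/j_*^2$ do not depend on the scale of $j$, and they are continuous on the dual indicatrix bundle. Hence they are bounded. The field $\Theta^2\D$ preserves $j$ and has bounded $\dot r$, so it is complete. Along a trajectory, $\psi$ is bounded, and $\dot\theta=\Theta^2=j/(j^2+ph_p)$ has a positive lower bound. By (\ref{pde}), $\psi$ is an affine function of $\theta$. Therefore $\D\psi=0$.

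At $p=p_*$ this gives $j_*'=0$. On each of the two regions, (\ref{key}) shows that $p_{jj}/p_j$ depends only on $j$. So $p=p_*(r)+m_\pm(r)P_\pm(j)$, with $m_\pm>0$ and $m_\pm(0)=1$. The continuity of $j_{pp}$ at $p_*$ gives $m_+=m_-=:m$. Thus
$$F=p_*(r)\dot r+F_0\big(m(r)\dot r,|v|_\gamma\big)$$
for a fixed Minkowski norm $F_0$, and $\gamma$ is flat. The first term is exact, and the second is a Minkowski metric in the coordinate $\int m\,dr$. \qed

\end{document}
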